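\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{nota}{Notation}

\newcommand{\Rt}{\widetilde{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mat}{\mathrm{M}}

\begin{document}

\title[B\'ezout, Hermite and elementary divisor algebras]{Leavitt path algebras which are B\'ezout, Hermite, or elementary divisor rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an arbitrary directed graph. Abrams, Mantese and Tonolo proved that its Leavitt path algebra over a field is a B\'ezout ring. We determine all commutative rings $k$ for which $L_k(E)$ is B\'ezout: depending on $E$, they are the von Neumann regular rings, the B\'ezout rings, the arithmetical rings, or all commutative rings. Over a field, we determine exactly when the B\'ezout property can be strengthened to Kaplansky's Hermite property (a Euclidean algorithm is then available), and exactly when every square matrix can be diagonalized.
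\end{abstract}

\maketitle

The {\it Leavitt path algebra} $L_K(E)$ of a directed graph $E$ over a field $K$ was introduced in \cite{AAP} and \cite{AMP}, and the construction was extended to commutative coefficient rings in \cite{T2}. Most structure theorems for these algebras require a hypothesis on the graph. A notable exception is the theorem of Abrams, Mantese and Tonolo \cite{AMT} that $L_K(E)$ is always {\it B\'ezout}: its finitely generated one-sided ideals are principal.

That theorem raises two questions. The first is which coefficient rings may replace the field. The proof in \cite{AMT} relies on $L_K(E)$ being hereditary, and the statement itself fails for $\mathbb{Z}[x,x^{-1}]$. The second goes back to Kaplansky \cite{Kap}, for whom the B\'ezout property was the first step in the reduction of matrices: can the later steps be taken as well?

\medskip

{\bf Definition.} A unital ring $S$ is {\it left Hermite} if for all $a,b\in S$ there is $P\in \mathrm{GL}_2(S)$ with $P\binom{a}{b}=\binom{d}{0}$ for some $d$. It is {\it left quasi-Euclidean} if this can be achieved by repeatedly adding a left multiple of one entry to the other (see \cite{AJLL}). A matrix $A$ over $S$ is {\it diagonalizable} if $PAQ$ is diagonal for some invertible $P,Q$. As in \cite{He} and \cite{AGOP}, $S$ is an {\it elementary divisor ring} if every square matrix over $S$ is diagonalizable.

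\medskip

Left Hermite rings are left B\'ezout, since $Sa+Sb=Sd$. Diagonalization is not a formal consequence of the B\'ezout property even for commutative domains \cite{HM}.

We answer both questions for arbitrary graphs, in the following terms. A vertex $u$ {\it connects to} $v$, or is a {\it predecessor} of $v$, if there is a path (possibly of length $0$) from $u$ to $v$. The same words apply to cycles and to sets of vertices. Having finitely many predecessors is called being {\it left-finite}. A cycle is {\it initial} if it is left-finite and no other cycle connects to it; rotations of a cycle do not count as other cycles. A singular vertex (a sink or an infinite emitter) is {\it initial} if it is left-finite and no cycle connects to it. A {\it normalized trace} is a function $\tau\colon E^0\to[0,1]$ with
$$\sum_{v\in E^0}\tau(v)=1 \qquad\text{and}\qquad \tau(v)\geq\sum_{s(e)=v}\tau(r(e))\quad (v\in E^0),$$
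where equality is required at every regular (i.e., nonsingular) vertex.

A {\it component} is a maximal strongly connected set of vertices which contains a cycle. It is {\it branching} if it contains more than one cycle. A component $C$ has {\it finite type} if there are only finitely many paths whose last vertex, and no earlier one, lies in $C$. A {\it cycle of finite type} is the cycle of a nonbranching component of finite type. For $R=L_K(E)$ we put $\Rt=R$ if $R$ is unital, and otherwise we let $\Rt=K1\oplus R$ be its unitization. Our main results are Theorems \ref{Bezout}, \ref{Hermite} and \ref{EDR}, which give the following.

\medskip

{\bf Theorem.} Let $E$ be any graph, $k$ a nonzero commutative unital ring, $K$ a field, and $R=L_K(E)$.
\begin{enumerate}
\item $L_k(E)$ is B\'ezout if and only if $k$ is von Neumann regular in case $E$ has an initial cycle, B\'ezout in case $E$ has an initial singular vertex, and arithmetical in case $E$ has a normalized trace.
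\item $\Rt$ is Hermite if and only if it is quasi-Euclidean, if and only if no component of finite type is branching.
\item $\Rt$ is an elementary divisor ring if and only if no cycle of finite type has an exit.
\end{enumerate}

\medskip

Here {\it arithmetical} means that finitely generated ideals are locally principal. A field meets all three requirements in (1), so the theorem of \cite{AMT} is a special case. We do not use that theorem, but we do borrow two ideas from its proof: a vertex on a cycle absorbs the projective modules attached to the exits, and high powers of a ghost cycle annihilate elements coming from the exits.

Several other ingredients have earlier sources. Left-finite vertices and bounded traces were used by Hjelmborg \cite{Hj} and Tomforde \cite{T1} to characterize stable graph $C^*$-algebras, and Case 4 of Theorem \ref{Bezout} is a variant of their result and of its algebraic form in \cite{APS}. Initial cycles and sinks govern the finite dimensional modules in the row-finite case \cite{KO}. The condition in (2) amounts to the absence of unital purely infinite simple quotients, which by \cite{AP} and \cite{LR} also characterizes finite stable rank. (The property called Hermite in \cite{ANP} is Cohn's, and is a different one.) The closest result to (3) known to us is that of Ara, Goodearl, O'Meara and Pardo \cite{AGOP}, who diagonalize the {\it von Neumann regular} square matrices over separative exchange rings. We share their view of a matrix as a map to be decomposed, but neither our matrices nor our rings need satisfy their hypotheses. Finally, our obstruction to diagonalization builds modules out of finite dimensional quiver representations, as is done in \cite{AB} and \cite{IS}.

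\smallskip

We now fix notation. For a graph $E=(E^0,E^1,s,r)$, the $k$-algebra $L_k(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),$$
and $v=\sum_{s(e)=v}ee^*$ for regular $v$. We use the following standard facts \cite{Book, T2}. The algebra is $\mathbb{Z}$-graded and is spanned by the {\it monomials} $\alpha\beta^*$, where $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$. Distinct paths are linearly independent, and finite sums of distinct vertices form a set of local units. We have $L_k(E)=k\otimes_{\mathbb{Z}}L_{\mathbb{Z}}(E)$, and this is flat over $k$ because $L_{\mathbb{Z}}(E)$ embeds in $L_{\mathbb{Q}}(E)$. The $k$-linear involution $*$ makes the left and right versions of our properties equivalent, so we work on the left.

Let $X$ be the set of predecessors of a cycle or of a singular vertex, and let $E_X$ be the graph with vertex set $X$ and edge set $r^{-1}(X)$. Regular vertices of $E$ lying in $X$ remain regular in $E_X$. Hence sending all the other generators to $0$ defines a surjection $L_k(E)\to L_k(E_X)$.

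Rings have local units, and modules satisfy $M=SM$. We write $P\lesssim Q$ if $P$ is isomorphic to a direct summand of $Q$. Homomorphic images, finite products and directed unions of left B\'ezout rings are left B\'ezout.

\begin{remark}
All four possibilities in part (1) of the Theorem occur. A single loop requires $k$ to be von Neumann regular, a single vertex requires $k$ to be B\'ezout, and a vertex with two loops requires nothing. The graph
$$v_1\rightrightarrows v_2\rightrightarrows v_3\rightrightarrows\cdots$$
has no cycles or singular vertices, but has the normalized trace $\tau(v_i)=2^{-i}$. So its algebra is B\'ezout over every Dedekind domain, but not over $\mathbb{Z}[t]$.

The properties in (2) and (3) are independent. The Jacobson algebra $K\langle X,Y\mid XY=1\rangle$, whose graph is a loop with one exit to a sink, is quasi-Euclidean but not an elementary divisor ring. The Leavitt algebra $L_K(1,n)$, $n\geq 2$, is an elementary divisor ring but is not Hermite. \hfill $\Box$
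\end{remark}

\begin{nota}
Until the end of the proof of Theorem \ref{Bezout}, $R$ denotes $L_k(E)$. For a closed path $c$ of positive length, $q_c$ is the idempotent $s(c)-cc^*$. For a finite subgraph $F$ of $E$ we denote by
\begin{itemize}
\item $L_F$ the subalgebra of $R$ generated by $F^0\cup F^1\cup (F^1)^*$;
\item $1_F$ its identity $\sum_{v\in F^0}v$;
\item $J_F$ the ideal of $L_F$ generated by the $q_c$, where $c$ runs over the cycles of $F$, with all choices of base vertex;
\item $w_F$ the idempotent $w-\sum_{e\in F^1,\,s(e)=w}ee^*$, for $w\in F^0$.
\end{itemize}
Thus $R$ is the directed union of the $L_F$. The next two lemmas also hold with $L_F$ in place of $R$, all paths being taken in $F$.
\end{nota}

\begin{lemma}\label{basic}
Let $c$ be a closed path of positive length based at $v$.
\begin{enumerate}
\item $Rr(\alpha)\cong R\alpha\alpha^*\lesssim Rs(\alpha)$ for every path $\alpha$.
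\item $Rv\cong Rv\oplus Rq_c$.
\item If some path from $v$ to $w$ contains an edge not in $c$, then $w\in Rq_cR$ and $Rw\lesssim Rq_c$.
\item Let $a\in R$ and $\ell\geq 0$. For all large $j$, the element $(c^*)^ja$ is a linear combination of elements $\delta^*$, where $\delta$ is a path of length at least $\ell$ ending at $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The isomorphism in (1) is right multiplication by $\alpha^*$, and (2) follows since $v=cc^*+q_c$. In (3), delete initial copies of $c$ from the given path. The remaining path $\alpha$ satisfies $c^*\alpha=0$, so $q_c\alpha=\alpha$. Then $w=\alpha^*q_c\alpha$, and $R\alpha\alpha^*$ is a summand of $Rq_c$. For (4), if $c^j$ is longer than $\alpha$, then $(c^*)^j\alpha\beta^*$ is either $0$ or $(\beta\sigma)^*$, where $c^j=\alpha\sigma$.
\end{proof}

\begin{lemma}\label{units}
Let $\mathcal{D}$ be the commutative subalgebra of $R$ spanned by the $\gamma\gamma^*$, for $\gamma$ a path, and let $N$ be an ideal generated by idempotents of $\mathcal{D}$. For each $b\in N$ there is an idempotent $e\in N$ with $eb=b$.
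\end{lemma}
\begin{proof}
Write $b=\sum m_ip_ia_i$, with $m_i$ a monomial and $p_i$ one of the generators. As $m_i^*m_i\in\mathcal{D}$ and $m_im_i^*m_i=m_i$, the element $e_i=m_ip_im_i^*$ is an idempotent of $\mathcal{D}\cap N$ with $e_im_ip_i=m_ip_i$. Take for $e$ the join of the commuting idempotents $e_i$.
\end{proof}

The following notion replaces the use of heredity in \cite{AMT}.

\begin{definition}
An idempotent $p$ of a ring $S$ is {\it negligible} if for each idempotent $u\in S$ there is an idempotent $u'\in S$ with $Su\oplus Sp\lesssim Su'$.
\end{definition}

By Lemma \ref{basic}(2), each $q_c$ is negligible in $R$, and in $L_F$ if $c$ lies in $F$. By Lemma \ref{basic}(1), a vertex with infinitely many predecessors is negligible in $R$, since one of those predecessors is orthogonal to $u$.

\begin{lemma}\label{absorb}
Let $N$ be an ideal of $S$ generated by negligible idempotents.
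\begin{enumerate}
\item Let $M$ be a finitely generated module and $n\geq1$. If $M/NM$ is $n$-generated, then so is $M$.
\item If $b\in Nb$ for all $b\in N$, and $S/N$ is left B\'ezout, then $S$ is left B\'ezout.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The submodule $NM$ is a sum of homomorphic images of modules $Sp$ with $p$ negligible. Since $M$ is finitely generated, it is therefore an image of some $(Su)^n\oplus Sp_1\oplus\cdots\oplus Sp_t$, with $u$ idempotent and the $p_i$ negligible. This module is isomorphic to a summand of some $(Su)^{n-1}\oplus Su'$.

(2) For a finitely generated left ideal $I$ we have $NI=N\cap I$. So $I/NI\cong(I+N)/N$ is cyclic, and (1) applies.
\end{proof}

We record some familiar facts about matrix rings. Note that a left ideal of $\Mat_n(\Lambda)$ is principal exactly when the rows of its elements span an $n$-generated submodule of $\Lambda^n$.

\begin{lemma}\label{matrices}
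Let $\Lambda$ be a unital ring and $n\geq 1$.
\begin{enumerate}
\item If $\Lambda$ is left B\'ezout, every finitely generated submodule of $\Lambda^n$ is $n$-generated. So $\Mat_n(\Lambda)$ is left B\'ezout.
\item If $\Lambda$ is commutative, $\fa$ is an ideal, and $\fa\oplus\Lambda^{n-1}$ is $n$-generated, then $\fa$ is principal.
\item If $\Lambda$ is an image of $K[x,x^{-1}]$, then $\Mat_n(\Lambda)$ is left quasi-Euclidean.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose an element of the submodule whose first coordinate generates the left ideal of first coordinates. Subtract multiples of it from the given generators, and use induction on $n$.

(2) The $n$-th exterior power of $\fa\oplus\Lambda^{n-1}$ is cyclic and has $\fa$ as a summand.

(3) The Euclidean algorithm clears the last $n$ rows of a $2n\times n$ matrix by transvections $t_{ij}(\lambda)$. If $i,j$ lie in different halves of $\{1,\dots,2n\}$, this is a permitted operation over $\Mat_n(\Lambda)$. Otherwise $t_{ij}(\lambda)=[t_{il}(\lambda),t_{lj}(1)]$ with $l$ in the other half.
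\end{proof}

Next we describe the algebras $L_F$.

\begin{proposition}\label{LF}
Let $F$ be a finite subgraph, and $Y$ the set of vertices to which some cycle of $F$ connects within $F$. Put $z_F=\sum\alpha\alpha^*$, the sum taken over the paths of $F$ whose last vertex, and no earlier one, lies in $Y$. For $w\in F^0\setminus Y$, let $B_w$ be the span of the $\alpha w_F\beta^*$, where $\alpha,\beta$ are paths of $F$ ending at $w$.
\begin{enumerate}
\item As rings, $L_F=\prod_wB_w\times L_Fz_F$. Each nonzero $B_w$ is a matrix ring over $k$ with matrix units $\alpha w_F\beta^*$.
\item If $k=K$ is a field, then $L_F/J_F$ is a finite product of matrix rings over images of $K[x,x^{-1}]$. Consequently $L_F$, $R$ and $\Rt$ are B\'ezout.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Only finitely many paths of $F$ end at $w\notin Y$. The relations $e^*w_F=0=w_Fe$ ($e\in F^1$) show that the $B_w$ are orthogonal ideals and that the $\alpha w_F\beta^*$ multiply like matrix units. If $w_F\neq 0$, then $w_F=w$ or $w_Fe=e$ for some edge $e\notin F^1$, so $kw_F\cong k$. Applying $w=w_F+\sum ee^*$ repeatedly at the vertices outside $Y$ gives $1_F=\sum_w1_{B_w}+z_F$.

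(2) It remains to consider the image $S$ of $L_Fz_F$ modulo $J_F$. Let $y\in Y$ be nonzero modulo $J_F$. By Lemma \ref{basic}(3), $y$ is the base of a cycle $c_y$ of $F$, no other cycle connects to $c_y$ within $F$, and every path of $F$ from $y$ which does not run along $c_y$ lies in $J_F$. For an initial segment $\sigma$ of $c_y$ we have $\sigma\sigma^*=y$ in $S$, because $c_yc_y^*=y$ there. So $ySy$ is spanned by the powers of the mutually inverse elements $c_y$ and $c_y^*$. Moreover, for two such vertices, $Sy\cong Sy'$ if they lie on the same cycle, and $ySy'=0$ otherwise. By the definition of $z_F$, the module $S$ is isomorphic to a finite direct sum of modules $Sy$. Its endomorphism ring therefore has the stated form.

Now $L_F$ is B\'ezout by Lemmas \ref{units}, \ref{absorb} and \ref{matrices}. Hence so is $L_F+K1=L_F\times K(1-1_F)$, and we pass to directed unions.
\end{proof}

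Our first main result uses two external facts. The first is Forster's theorem \cite{Fo}: over a commutative noetherian ring of Krull dimension $D$, a finitely generated module which is locally $\rho$-generated is $(\rho+D)$-generated. The second is that, over a field, a normalized trace $\tau$ extends to a nonnegative additive function on the isomorphism classes of finitely generated projective $L_K(E)$-modules, with value $\tau(v)$ on $L_K(E)v$. This is immediate from the presentation of the monoid of these classes in \cite[Section 3.2]{Book}.

\begin{theorem}\label{Bezout}
Let $E$ be any graph and $k$ a nonzero commutative unital ring. Then $R=L_k(E)$ is B\'ezout if and only if the following hold.
\begin{enumerate}
\item[(i)] If $E$ has an initial cycle, then $k$ is von Neumann regular.
\item[(ii)] If $E$ has an initial singular vertex, then $k$ is B\'ezout.
\item[(iii)] If $E$ has a normalized trace, then $k$ is arithmetical.
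\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $R$ is B\'ezout. Let $v$ be an initial singular vertex, or the base of an initial cycle $c$. Passing to the quotient defined by the predecessors of $v$, we may assume that $E^0$ is finite, and that $v$ is a sink or $c$ has no exit. Then $\Lambda=vRv$ is $k$ or $k[x,x^{-1}]$, respectively.

Let $\fa$ be a finitely generated ideal of $\Lambda$. The left ideal $R(1-v)+R\fa$ is principal, and this is expressed by finitely many equations. So $L_F(1-v)+L_F\fa=L_Fd$ for some $d$ and some finite $F$ containing $E^0$ (and $c$). The left $\Lambda$-module $vL_F$ is free on the $\alpha^*$, where $\alpha$ runs over the paths of $F$ which end at $v$ and do not meet $v$ earlier. There are finitely many of these, say $n$, and only the trivial one starts at $v$. Hence $\Lambda^{n-1}\oplus\fa\cong vL_Fd$ is $n$-generated, and $\Lambda$ is B\'ezout by Lemma \ref{matrices}(2). This proves (ii).

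For (i), let $\fm$ be a maximal ideal of $k$ and $a\in\fm$. The localization of $k[x,x^{-1}]$ at $(\fm,x-1)$ is a local B\'ezout ring, so one of $a$ and $x-1$ divides the other there. Reduction modulo $\fm$ shows that $a$ does not divide $x-1$. So $x-1$ divides $a$, and setting $x=1$ gives $a=0$ in $k_\fm$. Thus every $k_\fm$ is a field, and $k$ is von Neumann regular.

For (iii), choose a finite sum $u$ of distinct vertices of total trace greater than $1/2$. Let $\fa$ be a finitely generated ideal of $k$, let $\fm$ be a maximal ideal, and put $\kappa=k/\fm$ and $h=\dim_\kappa\fa/\fm\fa$. By flatness, the principal left ideal $I=\fa Ru$ is isomorphic to $\fa\otimes_kRu$. So $I/\fm I\cong(L_\kappa(E)u)^h$ is a cyclic projective $L_\kappa(E)$-module. It is therefore isomorphic to a summand of $L_\kappa(E)u'$ for a sum $u'$ of distinct vertices. Taking traces gives $h\leq1$, and $\fa_\fm$ is principal by Nakayama's lemma.

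\smallskip

Conversely, assume (i)--(iii). There are four cases.

\bigskip

\underline{Case 1: $E$ has an initial cycle.}

\smallskip

Here $k$ is von Neumann regular. Let $a,b\in R$. For each maximal ideal $\fm$ of $k$, the ring $R/\fm R=L_{k/\fm}(E)$ is B\'ezout by Proposition \ref{LF}. So there are $d,x,y,a',b'\in R$ with
$$d-xa-yb,\quad a-a'd,\quad b-b'd\ \in\ \fm R.$$
These three elements are annihilated by an idempotent of $k\setminus\fm$. The idempotents so obtained generate the unit ideal. Hence there are orthogonal idempotents $\epsilon_1,\dots,\epsilon_t\in k$ with sum $1$, and $d_i\in R$, such that $\epsilon_i(Ra+Rb)=\epsilon_iRd_i$. Then $\sum\epsilon_id_i$ generates $Ra+Rb$.

\bigskip

From now on $E$ has no initial cycle. Let $X$ be the set of left-finite vertices to which no cycle connects; it is closed under taking predecessors. Let $N$ be the ideal generated by $E^0\setminus X$. Every $v\notin X$ is negligible. We know this unless $v$ is left-finite. In that case a left-finite cycle $c$ connects to $v$, and a different cycle $d$ connects to $c$. Some path from $s(d)$ to $v$ then runs around $c$, so $Rv\lesssim Rq_d$ by Lemma \ref{basic}(3). By Lemmas \ref{units} and \ref{absorb}, it suffices to prove that $R/N$ is B\'ezout.

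\bigskip

\underline{Case 2: $E$ has an initial singular vertex.}

\smallskip

Here $k$ is B\'ezout. Since $z_F\in N$, the image of each $L_F$ in $R/N$ is an image of $\prod B_w$, and is B\'ezout by Lemma \ref{matrices}(1). Hence so is $R/N$.

\bigskip

In the two remaining cases $E$ has no initial singular vertex, so every vertex of $X$ is regular. Let $Z,Z'$ denote finite predecessor-closed subsets of $X$. Let $\cP_Z$ be the finite set of paths of positive length whose last vertex, and no earlier one, lies outside $Z$. Let $n_Z(y)$ be the number of these paths ending at $y$. The monomials $\alpha\beta^*$ with $\alpha,\beta\in\cP_Z$ are matrix units spanning a subalgebra
$$S_Z\cong\prod_y\Mat_{n_Z(y)}(k),$$
whose factors with $y\notin X$ lie in $N$. By the relations at regular vertices, $S_Z$ contains every monomial $\alpha\beta^*$ with $r(\alpha)\in Z$, and $S_Z\subseteq S_{Z'}$ when $Z\subseteq Z'$. So a given finitely generated left ideal of $R/N$ is generated by the images of elements $a_1,\dots,a_m$ of a single $S_Z$, which we fix.

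Let $M_y\subseteq k^{n_Z(y)}$ be the span of the set $G_y$ of rows of the $y$-components of the $a_i$. Take $Z'\supseteq Z$ and $w\in X\setminus Z'$. Let $t(y,w)$ count the paths from $y$ to $w$ all of whose vertices but the last lie in $Z'$. The $w$-component of $a_i$ in $S_{Z'}$ is block diagonal, with $t(y,w)$ copies of its $y$-component for each $y$, and a zero block. So the rows of the $w$-components span a module
$$M'_w\cong\bigoplus_yM_y^{\,t(y,w)}.$$
Put $\rho(w)=\sum_yt(y,w)\,n_Z(y)$, which is the number of paths of $\cP_{Z'}$ from $Z$ to $w$. Our left ideal is principal once we find $Z'$ such that
\begin{equation}\label{goal}
M'_w \text{ is $n_{Z'}(w)$-generated for every } w\in X\setminus Z'.
\end{equation}

\bigskip

\underline{Case 3: $E$ has a normalized trace.}

\smallskip

Here $k$ is arithmetical, so each $k_\fm$ is B\'ezout. By Lemma \ref{matrices}(1) and Nakayama's lemma, for each maximal ideal $\fm$ there is $f\notin\fm$ such that, for every $y$, the set $fG_y$ lies in the span of at most $n_Z(y)$ members of $G_y$. Write $1$ as a linear combination of finitely many such $f$, and let $k_0$ be the subring generated by the finitely many scalars occurring in all these relations. Then $k_0$ is noetherian of finite Krull dimension $D$, and the $k_0$-module $k_0G_y$ is locally $n_Z(y)$-generated. Forster's theorem, applied to $\bigoplus_y(k_0G_y)^{t(y,w)}$, shows that $M'_w$ is $(\rho(w)+D)$-generated. The number $D$ does not depend on $Z'$ or $w$.

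Choose $Z'$ to contain the finitely many vertices of $X$ which can be reached from $Z$ in at most $|Z|+D$ steps. Let $w\in X\setminus Z'$. If $\rho(w)=0$ then $M'_w=0$. Otherwise $\cP_{Z'}$ contains a path from $Z$ to $w$. Its length exceeds $|Z|+D$ and its vertices are distinct, so at least $D$ of its terminal segments belong to $\cP_{Z'}$ and start outside $Z$. Hence $n_{Z'}(w)\geq\rho(w)+D$, which gives \eqref{goal}.

\bigskip

\underline{Case 4: $E$ has no normalized trace.}

\smallskip

The module $M'_w$ is always $m\rho(w)$-generated. Suppose that \eqref{goal} fails for every $Z'\supseteq Z$. For each $Z'$ choose $w\in X\setminus Z'$ with $m\rho(w)>n_{Z'}(w)$, and define
$$\tau_{Z'}(v)=\frac{|\{\alpha\in\cP_{Z'} : s(\alpha)=v,\ r(\alpha)=w\}|}{n_{Z'}(w)}.$$
This function vanishes outside $X$, has total mass $1$, and has mass greater than $1/m$ on $Z$. It satisfies the trace equation at each $v\notin X$, where both sides are $0$. It satisfies the equation at $v\in X$ as soon as $Z'$ contains $v$ and the finite set $X\cap r(s^{-1}(v))$. So a cluster point of the net $(\tau_{Z'})$ in the compact space $[0,1]^{E^0}$ satisfies all the trace equations and has total mass in $[1/m,1]$. Rescaling it gives a normalized trace, a contradiction.
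\end{proof}

We turn to the reduction of matrices. From here on $K$ is a field and $R=L_K(E)$. We have $\Rt p=Rp$ for idempotents $p\in R$, and Lemma \ref{basic}(4) holds for $a\in\Rt$. A component of finite type is left-finite, and no other component connects to it. In a nonbranching component, every path between two of its vertices runs along its cycle.

\begin{lemma}\label{top}
Let $c$ be a left-finite cycle. There is a component $C$ which connects to $c$ and to which no other component connects. If $C$ is not of finite type, there is a vertex $w$ such that no cycle connects to $w$, and $w$ emits infinitely many edges whose ranges connect to $c$.
\end{lemma}
\begin{proof}
The components connecting to $c$ form a nonempty finite partially ordered set, which gives $C$. The predecessors of $C$ outside $C$ form a finite set to which no cycle connects. So the paths which meet $C$ only in their last vertex have bounded length. If there are infinitely many, they use infinitely many edges, and infinitely many of those have the same source $w$.
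\end{proof}

\begin{theorem}\label{Hermite}
For any graph $E$ and field $K$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Rt$ is quasi-Euclidean.
\item[(b)] $\Rt$ is Hermite.
\item[(c)] $R$ has no unital purely infinite simple quotient.
\item[(d)] No component of finite type is branching.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b).

(b) $\Rightarrow$ (c). A unital quotient $S$ of $R$ is a quotient of $\Rt$, so it is Hermite. If $S$ is purely infinite simple, there is an injective map $S^2\to S$, $(x,y)\mapsto xa+yb$. Then no row of an invertible matrix annihilates $\binom{a}{b}$, a contradiction.

(c) $\Rightarrow$ (d). Let $C$ be a branching component of finite type, and $X$ its finite set of predecessors. In $E_X$ the vertices outside $C$ are regular and lie on no cycle, and every nonempty hereditary set contains $C$. So $E_X$ has only the trivial hereditary saturated sets. Moreover every cycle has an exit, and every vertex connects to a cycle. By \cite[Theorem 3.1.10]{Book}, these three properties make the unital quotient $L_K(E_X)$ purely infinite simple.

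(d) $\Rightarrow$ (a). Let $a,b\in\Rt$, and choose $F$ with $a,b\in L_F+K1$. The ring $(L_F+K1)/J_F$ is quasi-Euclidean by Proposition \ref{LF}(2) and Lemma \ref{matrices}(3). Lifting the operations, we may assume that $b\in J_F$. By Lemma \ref{units} we have $eb=b$ for an idempotent
$$e=\sum_{i=1}^t\alpha_i\beta_i^*q_{c_i}a_i,$$
where the $c_i$ are cycles and $a_i\in R$. The projective module $Re$ is an image of $\bigoplus_iRq_{c_i}$, so $Re\lesssim\bigoplus_iRq_{c_i}$.

We claim that for every cycle $c$ there is a path $\gamma$ ending at $s(c)$ with $\gamma^*e=0$. As $\gamma$ may be prolonged, it is enough that $r(\gamma)$ connect to $c$. If $c$ is not left-finite, take a predecessor different from all the $s(\alpha_i)$. Otherwise let $C$ be as in Lemma \ref{top}.

Suppose first that $C$ is not branching, and let $d$ be its cycle. For large $j$, each $(d^*)^j\alpha_i\beta_i^*$ is a combination of elements $\delta^*$, with $\delta$ ending in $C$ and at least as long as $d$. If $s(\delta)\neq s(c_i)$, then $\delta^*q_{c_i}=0$. If $s(\delta)=s(c_i)$, then $c_i$ connects to $C$, so it is a rotation of $d$ and $\delta$ begins with $c_i$. Again $\delta^*q_{c_i}=0$. Thus $\gamma=d^j$ will do.

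Suppose next that $C$ is branching. By (d) it is not of finite type, so there is a vertex $w$ as in Lemma \ref{top}. Choose an edge $f$ from $w$ whose range connects to $c$ and which occurs in no $\alpha_i$. If $f^*\alpha_i\beta_i^*q_{c_i}\neq0$, then $\alpha_i=w$ and $\beta_i$ is a path from $s(c_i)$ to $w$, which is impossible. So $\gamma=f$ will do, and the claim is proved.

The claim gives $R\gamma\gamma^*\subseteq\Rt(1-e)$, and so $Rs(c)\lesssim\Rt(1-e)$. By Lemma \ref{basic}(2), $\Rt(1-e)\cong\Rt(1-e)\oplus Rq_c$ for every cycle $c$. Therefore
$$\Rt=\Rt(1-e)\oplus Re\ \lesssim\ \Rt(1-e).$$
This yields $y\in\Rt(1-e)$ and $x\in\Rt$ with $yx=1$. Since $yb=0$, two operations give
$$\binom{a}{b}\longmapsto\binom{a}{b+xa}\longmapsto\binom{a-y(b+xa)}{b+xa}=\binom{0}{b+xa},$$
and two more move the remaining entry to the top.
\end{proof}

We now identify the obstruction to diagonalization.

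\begin{proposition}\label{wild}
Suppose that a cycle $c$ of finite type has an exit. For every $g\geq1$ there is an indecomposable finitely presented $\Rt$-module which can be generated by $g$ elements and no fewer.
\end{proposition}
\begin{proof}
Put $v=s(c)$ and $q=q_c$, so that $q\neq0$ by Lemma \ref{basic}(3). Let $\Omega$ be the finite set of paths which end at $v$ and do not meet $v$ earlier. Put $n=|\Omega|$ and $\ell=gn$. The idempotents $\alpha\alpha^*$ ($\alpha\in\Omega$) are orthogonal, so $(Rv)^n\lesssim\Rt$. Every path ending at $v$ has the form $\alpha c^i$ with $\alpha\in\Omega$. So by Lemma \ref{basic}(4), for each $a\in\Rt$,
\begin{equation}\label{ghost}
(c^*)^ja\in\sum_{\alpha\in\Omega}K[c^*]\,\alpha^*\quad\text{for all large } j.
\end{equation}

Let $\pi\in K[t]$ be an irreducible factor of $t^2-t+1$; it is prime to $t(t-1)$. Consider the $K[t]$-module
$$V=V_0\oplus V_1,\qquad V_0=\bigl(K[t]/(t-1)\bigr)^\ell,\qquad V_1=K[t]/(\pi^\ell).$$
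It needs exactly $\ell$ generators and is annihilated by $\chi=(t-1)\pi^\ell$. The action $T$ of $t$ on $V$ is invertible. Let $U\subseteq V$ be the graph of an injective $K$-linear map $\iota\colon V_0\to V_1$. A $T$-invariant subspace is the sum of its intersections with $V_0$ and $V_1$, so $U$ contains no nonzero one.

Let $M$ be the quotient of $Rv\otimes_KV$ by the sum of $Rq\otimes U$ and the submodule $H$ generated by the elements $c^*\otimes x-v\otimes Tx$ ($x\in V$). It is finitely presented. An element of $H$ has the form $\xi c^*-T\xi$ with $\xi\in Rv\otimes V$, where $c^*$ acts on the first factor and $T$ on the second. If this element lies in $Rq\otimes V$, then right multiplication by $c$ gives $\xi=T\xi c$, and comparing lowest degree terms gives $\xi=0$. So $H\cap(Rq\otimes V)=0$.

Writing $\bar x$ for the image of $v\otimes x$ in $M$, we conclude that $q\bar x=0$ if and only if $x\in U$. Also $c^*\bar x=\overline{Tx}$. The kernel of $x\mapsto\bar x$ is thus a $T$-invariant subspace of $U$, so it is zero. We identify $V$ with its image, which generates $M$.

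Since $\alpha^*v=0$ for $v\neq\alpha\in\Omega$, \eqref{ghost} shows that each $m\in M$ has $(c^*)^jm\in V$ for large $j$. As $\chi$ is prime to $t^j$, it follows that
$$V=\{m\in vM : \chi(c^*)m=0\}.$$
So an idempotent endomorphism $\theta$ of $M$ preserves $V$ and $U$, and commutes with $T$. Its restriction to $V$ is $\theta_0\oplus\theta_1$, where $\theta_1$ is $0$ or $1$ because $V_1$ is indecomposable. Preservation of $U$ means that $\iota\theta_0=\theta_1\iota$, so $\theta_0$ is the same scalar. Hence $\theta$ is $0$ or $1$, and $M$ is indecomposable.

The module $M$ is an image of $(Rv)^\ell$, and hence of $\Rt^g$. If $m_1,\dots,m_h$ generate $M$, then by \eqref{ghost}, for large $j$,
$$V=(c^*)^jV\subseteq\sum_{i,\alpha}K[c^*]\,\alpha^*m_i.$$
A submodule of an $hn$-generated $K[t]$-module is $hn$-generated. So $hn\geq\ell$, that is, $h\geq g$.
\end{proof}

To show that there is no other obstruction, we view $A\in\Mat_n(\Rt)$ as a map $\Rt^n\to\Rt^n$ acting on rows. Two maps are {\it equivalent}, written $\sim$, if they differ by isomorphisms of their domains and of their codomains. Thus $A$ is diagonalizable exactly when it is equivalent to a direct sum of $n$ endomorphisms of modules isomorphic to $\Rt$. For $\epsilon\in\{0,1\}$, let $\epsilon_P$ denote multiplication by $\epsilon$ on a module $P$.

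\begin{lemma}\label{split}
Let $v$ lie in a branching component, and let $A\in\Mat_n(\Rt)$ and $m\geq1$. There are $\epsilon\in\{0,1\}$ and a module $P$ such that
$$(Rv)^m\lesssim P,\qquad \Rt\oplus P\cong\Rt,\qquad A\oplus\epsilon_P\sim A.$$
\end{lemma}
\begin{proof}
The closed paths based at $v$ form a free monoid, whose letters are the paths of first return to $v$. Some vertex of the component emits two edges into the component, so there are two distinct letters $c,d$. As $q_cd=d$, we have $Rv\lesssim Rq_c$. Take $P=(Rq_c)^m$, so that $Rv\oplus P\cong Rv$. It now suffices to show that $0_{Rv}$ or $1_{Rv}$ is equivalent to a direct summand of $A$.

By Lemma \ref{basic}(4) and the involution, there is $\gamma=c^j$ such that, for every entry $a$ of $A$, both $a\gamma$ and $a^*\gamma$ are combinations of paths ending at $v$. If all of them vanish, then $p=\gamma\gamma^*$ satisfies $pA=Ap=0$. So $0_{Rp}\sim0_{Rv}$ is a summand of $A$.

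Otherwise $b\gamma=\sum\lambda_i\beta_i\neq0$, where $b$ or $b^*$ is an entry of $A$, the paths $\beta_i$ are distinct, and the $\lambda_i$ are nonzero. If $\beta_1$ has minimal length, then $\beta_1^*b\gamma-\lambda_1v$ is a combination of nonempty words $\sigma$ of the monoid. Let $h$ bound the number of letters in these words, and put $\delta=c^hd$. The $(h+1)$-st letter of $\sigma\delta$ is $c$, so $\delta^*\sigma\delta=0$. Hence $\delta^*\beta_1^*b\gamma\delta=\lambda_1v$.

Applying the involution if necessary, we obtain a row $x=vx$ and a column $y=yv$ with $xAy=v$. Then $A$ carries the decomposition $Rx\oplus\ker(Ay)$ of its domain to the decomposition $RxA\oplus\ker y$ of its codomain, and on the first summand it is equivalent to $1_{Rv}$.
\end{proof}

\begin{theorem}\label{EDR}
For any graph $E$ and field $K$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Rt$ is an elementary divisor ring.
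\item[(b)] Every $2\times2$ matrix over $\Rt$ is diagonalizable.
\item[(c)] Every finitely presented $\Rt$-module is a direct sum of cyclic modules.
\item[(d)] No cycle of finite type has an exit.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Rt$ is B\'ezout, Lemma \ref{matrices}(1) shows that an $n$-generated finitely presented module is the cokernel of an $n\times n$ matrix. So (a) implies (b) and (c), and each of these implies (d) by Proposition \ref{wild} with $g=2$.

Assume (d), and let $A\in\Mat_n(\Rt)$ with $n\geq2$. Choose $F$ such that the entries of $A$ lie in $S=L_F+K1$. By (d) and Lemma \ref{top}, we can assign to each cycle $c$ of $F$ one of the following types:
\begin{enumerate}
\item[(0)] $c$ has finite type and no exit;
\item[(1)] $c$ has infinitely many predecessors;
\item[(2)] a vertex $w$, to which no cycle connects, emits infinitely many edges whose ranges connect to $c$;
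\item[(3)] a branching component connects to $c$.
\end{enumerate}
Add to $F$ one such vertex $w$ for each cycle of type (2), and the finitely many vertices and edges on paths ending in cycles of type (0). This creates no new cycles.

For $c$ of type (0), the ideal of $R$ generated by the vertices of $c$ is a matrix ring over $K[x,x^{-1}]$, by \cite[Lemma 2.7.1]{Book}. It lies in $L_F$, and its identity is the sum of the terms $\alpha\alpha^*$ of $z_F$ with $r(\alpha)$ on $c$. Let $z$ be the sum of the terms of $z_F$ which are not used in this way. By Proposition \ref{LF}(1),
$$S=S_0\times Sz,$$
where $S_0$ is a product of matrix rings over $K$ and $K[x,x^{-1}]$, whose factors include $K(1-1_F)$ and the $B_w$. For every term $\alpha\alpha^*$ of $z$, a cycle of type (1), (2) or (3) connects to $r(\alpha)$. Write $Rz=Q\oplus Q'$, where $Q$ is the sum of those $R\alpha\alpha^*$ for which type (1) or (2) is available, and $Q'$ is the sum of the others.

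The Smith normal form, applied in each factor of $S_0$, gives
\begin{equation}\label{first}
A\sim d_1\oplus\cdots\oplus d_n\oplus A'.
\end{equation}
Here each $d_i\in S_0$ acts on $\Rt(1-z)$, and $A'$ is an endomorphism of $(Rz)^n$. We may assume that $d_1$ is a diagonal matrix of zeros and ones in each factor which is a matrix ring over $K$. The plan is to move all of $A'$ into the first diagonal position.

Let $p$ range over the orthogonal idempotents $1-1_F$ and $w_F$, for $w$ as in type (2). Then $d_1$ has a direct summand $\bigoplus_p\epsilon(p)_{\Rt p}$ with $\epsilon(p)\in\{0,1\}$. Let $R\alpha\alpha^*$ be one of the summands of $Q$. Below one of the $p$ there are infinitely many orthogonal idempotents $u$ with $R\alpha\alpha^*\lesssim Ru$: vertices outside $F$ for type (1), and elements $ff^*$ with $s(f)=w$ and $f\notin F^1$ for type (2). Choose $n-1$ of them for each summand of $Q$, all choices being distinct. This gives
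\begin{equation}\label{second}
d_1\sim d\oplus g^{\oplus(n-1)},\qquad \Rt(1-z)\cong D\oplus Q^{n-1},
\end{equation}
for an endomorphism $g$ of $Q$ and an endomorphism $d$ of some module $D$.

Each summand $R\alpha\alpha^*$ of $Q'$ satisfies $R\alpha\alpha^*\lesssim Rv$ for some $v$ in a branching component. Applying Lemma \ref{split} to $A$ once for each of them, with $m=n-1$, gives
\begin{equation}\label{third}
A\sim A\oplus h^{\oplus(n-1)}\oplus h',\qquad \Rt\cong\Rt\oplus(Q')^{n-1}\oplus Q'',
\end{equation}
for an endomorphism $h$ of $Q'$ and an endomorphism $h'$ of some module $Q''$. Combining \eqref{first}, \eqref{second} and \eqref{third}, we get
$$A\ \sim\ (d\oplus A'\oplus h')\ \oplus\ \bigoplus_{i=2}^n(d_i\oplus g\oplus h).$$
Each of the last $n-1$ terms is an endomorphism of $\Rt(1-z)\oplus Q\oplus Q'=\Rt$. The first is an endomorphism of
$$D\oplus Q^n\oplus(Q')^n\oplus Q''\ \cong\ \Rt\oplus(Q')^{n-1}\oplus Q''\ \cong\ \Rt.$$
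So $A$ is diagonalizable.
\end{proof}

Kaplansky's original definition of an elementary divisor ring \cite{Kap} is more demanding. It covers rectangular matrices, and it asks that consecutive diagonal entries satisfy $Sd_{i+1}S\subseteq d_iS\cap Sd_i$. The two preceding theorems combine as follows.

\begin{corollary}\label{rect}
For any graph $E$, all rectangular matrices over $\Rt$ are diagonalizable if and only if no component of finite type contains a cycle with an exit. For finite $E$, the algebra $L_K(E)$ is an elementary divisor ring in Kaplansky's sense if and only if no cycle has an exit.
\end{corollary}
\begin{proof}
Over a left Hermite ring, an $m\times n$ matrix with $m>n$ is row equivalent to a square matrix followed by zero rows. The involution handles $m<n$. So all matrices are diagonalizable exactly when $\Rt$ is both Hermite and an elementary divisor ring. As every cycle in a branching component has an exit, the first assertion follows from Theorems \ref{Hermite} and \ref{EDR}.

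For finite $E$, Lemma \ref{top} shows that this condition holds exactly when no cycle has an exit. In that case $L_K(E)$ is a finite product of matrix rings over $K$ and $K[x,x^{-1}]$, by \cite[Corollary 2.7.5]{Book}. Cutting a Smith normal form into diagonal blocks then gives the divisibility condition.
\end{proof}

Our method also computes the number of generators of an arbitrary finitely generated module over a finite graph, and not only that of a left ideal.

\begin{corollary}
Let $E$ be finite, $M$ a finitely generated $L_K(E)$-module, and $g\geq1$. Then $M$ is $g$-generated if and only if
$$\dim_K\mathrm{Hom}_R(M,W)\leq g\dim_KW$$
for every finite dimensional simple module $W$.
\end{corollary}
\begin{proof}
Necessity is clear. For sufficiency, Lemma \ref{absorb}(1) and Proposition \ref{LF}(2) with $F=E$ reduce us to a nonzero module over $\Mat_n(\Lambda)$, where $\Lambda$ is an image of $K[x,x^{-1}]$. If the corresponding $\Lambda$-module needs exactly $h$ generators, it maps onto $(\Lambda/\fm)^h$ for some maximal ideal $\fm$. The inequality for $W=(\Lambda/\fm)^n$ gives $h\leq gn$, so the $\Mat_n(\Lambda)$-module is $g$-generated.
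\end{proof}

\begin{remark}
For infinite graphs the divisibility condition is a further restriction, which we have not characterized. For example, let $E$ consist of vertices $v_1,v_2$, each emitting infinitely many edges to a sink $w$. All matrices over $R$ are diagonalizable by Corollary \ref{rect}. Suppose that $\mathrm{diag}(v_1,v_1)\sim\mathrm{diag}(d_1,d_2)$. Reducing to $R/RwR\cong K\times K$ shows that $d_1,d_2\in K^\times v_1+RwR$. So $e^*d_2e\in K^\times w$ for some edge $e$ from $v_1$, while $f^*d_1=0$ for some edge $f$ from $v_2$. Then $f$ lies in $Rd_2R$ but not in $d_1R$. \hfill $\Box$
\end{remark}

\end{document}
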